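# Subvarieties of non-projective hyperkähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the compact subvarieties of a non-projective hyperkähler manifold $M$, with no genericity assumption on its period. If $M$ has algebraic dimension zero, there is a proper analytic subset $E$ outside which every subvariety is an immersed holomorphic symplectic manifold. In particular, every submanifold of a hyperkähler manifold of Picard number zero is holomorphic symplectic. If the MBM classes of type $(1,1)$ span a subspace of codimension at least 5 in $H^2(M)$, then $E$ is the center of a contraction, every subvariety of the contracted variety has symplectic normalization, and $M$ has only finitely many coisotropic subvarieties. The subvarieties are trianalytic outside $E$ unless the period has real multiplication of a special type, and we show that this exception is necessary. If $M$ has positive algebraic dimension, the rank of the symplectic form on a subvariety is twice the dimension of its image under the Lagrangian fibration. The proofs compare Kähler and symplectic volumes by Galois conjugation.

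**Contents**

1. Introduction
2. Hyperkähler manifolds
3. Galois conjugates of the period
4. Subvarieties and contraction centers
5. Trianalytic subvarieties
6. The parabolic case and closing remarks

## 1 Introduction

### 1.1 Subvarieties of hyperkähler manifolds

Let $M$ be a **hyperkähler manifold**, that is, a simply connected compact Kähler manifold of dimension $2n$ such that $H^{2,0}(M)$ is spanned by a symplectic form $\Omega$. A **subvariety** is an irreducible closed analytic subset. For a subvariety $Z\subset M$, we write $\operatorname{rk}(Z)$ for the rank of $\Omega$ on the tangent space to $Z$ at a general point. Thus $Z$ is isotropic if $\operatorname{rk}(Z)=0$, and coisotropic if $\operatorname{rk}(Z)=2n-2\operatorname{codim}Z$.

Subvarieties are well understood when the complex structure is generic. Verbitsky [V1] proved that if all Hodge classes of $M$ are invariant under the group $SU(2)$ of a hyperkähler metric, then every subvariety is **trianalytic**: it is analytic for all complex structures induced by this metric. He also proved that such a subvariety has smooth normalization [V2]. The hypothesis fails as soon as $M$ contains a curve, and it involves Hodge classes of all degrees, not only the Picard group.

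For the other non-projective manifolds, the results known to us concern curves, divisors and covering families. Divisors were studied by Boucksom [Bou], and meromorphic fibrations and covering families by Campana, Oguiso and Peternell [COP]. Amerik and Verbitsky [AV2], using the work of Bakker and Lehn [BL1], showed that the loci of MBM curves can be contracted and are constant in families up to real analytic isomorphism. Manifolds with neither rational curves nor divisors were recently considered by Vikash [Vi].

In this paper we treat subvarieties of all dimensions, for all non-projective periods. In algebraic dimension zero, the contraction centers of [AV2] turn out to contain every subvariety on which $\Omega$ is degenerate.

### 1.2 Non-projective manifolds and the null locus

Let $q$ be the Beauville–Bogomolov–Fujiki form on $H^2(M,\mathbb Q)$. It has signature $(3,b_2-3)$. Put
$$N=H^{1,1}(M)\cap H^2(M,\mathbb Q),\qquad T=N^\perp\subset H^2(M,\mathbb Q).$$
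By [H], $M$ is non-projective if and only if $q\leqslant 0$ on $N$. Following Oguiso [O], we distinguish two cases.

The manifold $M$ is **parabolic** if $q|_N$ is negative semi-definite with a non-zero kernel. This kernel is then spanned by a nef class $L$. By the hyperkähler SYZ theorem ([EM, Theorem 1.2], also [OAI]), $L$ defines a Lagrangian fibration $f:M\to B$ over a projective base.

The manifold $M$ is **elliptic** if $N$ is negative definite or zero. These are the hyperkähler manifolds of algebraic dimension zero ([COP], [EM]). In this case the positive cone $\operatorname{Pos}(M)\subset H^{1,1}(M,\mathbb R)$ meets $T_{\mathbb R}$, and the intersection $\operatorname{Pos}_T$ consists of nef classes (Lemma 2.2).

**Definition 1.1:** Let $M$ be elliptic and $\eta\in\operatorname{Pos}_T$. The **null locus** $E\subset M$ is the union of the positive-dimensional subvarieties $Z$ with $\int_Z\eta^{\dim Z}=0$.

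The null locus is a proper closed analytic subset, independent of $\eta$. Each $\eta$ determines a hyperkähler metric $g_\eta$ on $M\setminus E$ (Subsection 2.1).

Let $R\subset N$ be the span of the MBM classes of type $(1,1)$. Some of our statements use the condition
$$R=0\quad\text{or}\quad b_2(M)-\dim R\geqslant 5.\tag{C}$$
Under (C) there is a bimeromorphic contraction $\pi:M\to M_1$ whose exceptional locus is $E$, and $E$ is the union of the rational curves of $M$ (Subsection 2.2). If $M$ has no rational curves, then $R=0$, $E=\emptyset$ and $M_1=M$.

### 1.3 Main results of this paper

**Theorem 1.2:** Let $M$ be an elliptic hyperkähler manifold, $Z\not\subset E$ a subvariety, and $\nu:Z^\nu\to M$ the map from its normalization. Then $Z$ has even dimension. Over $M\setminus E$, the space $Z^\nu$ is smooth, $\nu$ is an immersion, and $\nu^*\Omega$ is symplectic.

**Corollary 1.3:** Let $M$ be a hyperkähler manifold of Picard number zero or, more generally, an elliptic one without rational curves. Then every subvariety of $M$ is the image of a compact Kähler holomorphic symplectic manifold under a symplectic immersion.

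The next theorem also covers the subvarieties of $E$. Recall that a normal variety is **symplectic** if its smooth locus has a symplectic form which extends holomorphically to a resolution [Be].

**Theorem 1.4:** Let $M$ be an elliptic hyperkähler manifold satisfying (C), and let $Z\subset M$ be any subvariety. Then the normalization $W$ of $\pi(Z)$ is a symplectic variety without divisors, and $\Omega|_Z$ is the pullback of its symplectic form. In particular,
$$\operatorname{rk}(Z)=\dim\pi(Z).$$
A finite quasi-étale cover of $W$ is a product of a complex torus and of irreducible symplectic varieties whose transcendental rational Hodge structures are isomorphic to $T$.

**Corollary 1.5:** Keep the assumptions of Theorem 1.4.

1. A subvariety is isotropic if and only if it is Moishezon, and if and only if $\pi$ maps it to a point.
2. The coisotropic subvarieties of codimension $k$ are exactly the components of codimension $k$ of the set $E_k=\{x\in M:\dim_x\pi^{-1}(\pi(x))\geqslant k\}$. In particular, $M$ has only finitely many coisotropic subvarieties.

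It remains to decide when the subvarieties are trianalytic. In Definition 3.4 we single out the elliptic manifolds **of Salem type**, by a condition on the Hodge structure $T$. For these, $\dim T$ is composite and $T$ has non-scalar Hodge endomorphisms.

**Theorem 1.6:** Let $M$ be an elliptic hyperkähler manifold.

1. If $M$ is not of Salem type, there is a class $\eta\in\operatorname{Pos}_T$ such that $Z\setminus E$ is trianalytic for $g_\eta$ for every subvariety $Z$. If $\dim T$ is prime, or if $T$ has only scalar Hodge endomorphisms, every $\eta\in\operatorname{Pos}_T$ has this property.
2. Assume (C). Let $Z\not\subset E$ have dimension greater than $n$, and suppose that the normalization of $\pi(Z)$ is a primitive symplectic variety in the sense of [BL2]. Then $Z\setminus E$ is trianalytic for every $g_\eta$.
3. There is an elliptic hyperkähler fourfold containing a surface $Z\not\subset E$ such that $Z\setminus E$ is not trianalytic for any $g_\eta$.

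In the parabolic case the Lagrangian fibration takes the place of the contraction. We write $a(Z)$ for the algebraic dimension of $Z$.

**Theorem 1.7:** Let $M$ be a parabolic hyperkähler manifold and $f:M\to B$ its Lagrangian fibration. Every subvariety $Z\subset M$ satisfies
$$\operatorname{rk}(Z)=2\dim f(Z),\qquad a(Z)\leqslant\dim Z-\dim f(Z).$$
In particular, no proper subvariety dominates $B$. A subvariety is isotropic if and only if it is Moishezon, and if and only if it lies in a fiber. It is coisotropic if and only if it is a union of components of fibers.

The proofs rest on the following observation. The polynomial $P_Z(\alpha)=\int_Z\alpha^{\dim Z}$ on $H^2(M,\mathbb C)$ is invariant under the rotations of the plane $\langle\Omega,\bar\Omega\rangle$. Its coefficients are rational, so it is also invariant under the rotations of all Galois conjugate planes. In the elliptic case this forces the Kähler volume and the symplectic volume of $Z$, suitably normalized, to be conjugate algebraic numbers (Theorem 3.3). In the setting of [V1] these two volumes are equal. In general they differ, but one vanishes only if the other does.

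## 2 Hyperkähler manifolds

### 2.1 Nef classes and limit metrics

We need only the following property of MBM classes, which are certain rational classes of negative square.

**Theorem 2.1:** ([AV1, Theorem 6.2]) Remove from $\operatorname{Pos}(M)$ the hyperplanes $z^\perp$, where $z$ runs over the MBM classes of type $(1,1)$. The Kähler cone is one of the connected components of what remains.

**Lemma 2.2:** Every class $x\in\overline{\operatorname{Pos}(M)}$ orthogonal to $R$ is nef.

**Proof:** Let $\omega$ be a Kähler class. The ray $\omega+tx$, $t\geqslant0$, stays in $\operatorname{Pos}(M)$ and meets none of the hyperplanes of Theorem 2.1. Hence it consists of Kähler classes. ∎

This applies to $\operatorname{Pos}_T$ in the elliptic case, and to a suitable generator $L$ of the kernel of $q|_N$ in the parabolic case.

**Theorem 2.3:** (Collins–Tosatti, [CT]) Let $\eta$ be a nef class of positive volume on a compact Kähler manifold. Then its null locus is a proper closed analytic subset. If the first Chern class of the manifold vanishes, the Ricci-flat metrics in Kähler classes tending to $\eta$ converge smoothly, on compact subsets of the complement of the null locus, to a Ricci-flat Kähler metric depending only on $\eta$.

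For $\eta\in\operatorname{Pos}_T$ we denote this limit by $g_\eta$. It is hyperkähler, being a smooth limit of hyperkähler metrics.

If $\eta,\eta'\in\operatorname{Pos}_T$, then $\eta-c\eta'$ is nef for small $c>0$. Therefore $\int_Z\eta^k\geqslant c^k\int_Z\eta'^k$ for every subvariety $Z$ of dimension $k$. By symmetry, $E$ does not depend on $\eta$. By its definition,
$$\int_Z\eta^{\dim Z}>0\quad\text{for all }Z\not\subset E\text{ and all }\eta\in\operatorname{Pos}_T.\tag{2.1}$$

### 2.2 Contractions

Let $M$ be elliptic. The hyperplanes of Theorem 2.1 form a locally finite arrangement in $\operatorname{Pos}(M)$ and all contain $\operatorname{Pos}_T$, so they are finite in number. Hence $F=\operatorname{Pos}(M)\cap R^\perp$ is a face of the Kähler cone, of dimension $b_2(M)-2-\dim R$. Condition (C) says that either $F$ is the Kähler cone itself or $\dim F\geqslant3$.

**Theorem 2.4:** ([AV2, Theorem 4.6], [BL1]) Assume (C). There is a bimeromorphic morphism $\pi:M\to M_1$ which contracts exactly the curves orthogonal to $F$. The variety $M_1$ is normal, compact and Kähler, and $\pi^*$ identifies $H^2(M_1,\mathbb Q)$ with $R^\perp$.

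For $R=0$ we take $\pi=\mathrm{id}$. Otherwise the construction in these papers exhibits $M_1$ as a small locally trivial deformation of a projective symplectic variety, which is why it is Kähler.

In particular, all classes in $T$ are pulled back from $M_1$. Let $\kappa$ be a Kähler class on $M_1$ and $\eta\in\operatorname{Pos}_T$. By Lemma 2.2,
$$\eta-c\,\pi^*\kappa\ \text{ is nef for small }c>0.\tag{2.2}$$
So $\eta$ has positive degree on every subvariety not contained in the exceptional locus of $\pi$. On the other hand, $\eta$ vanishes on the fibers of $\pi$. It follows that $E$ is the exceptional locus of $\pi$. By [AV2, Remark 1.6] this locus is covered by rational curves. It contains every curve, since the class of a curve is orthogonal to $T$.

## 3 Galois conjugates of the period

### 3.1 Hodge polynomials

Put $H=H^2(M,\mathbb Q)$ and $\Pi_0=\langle\Omega,\bar\Omega\rangle\subset H_{\mathbb C}$. Let $\Pi\subset H_{\mathbb C}$ be a plane on which $q$ is non-degenerate. Choose a basis $u,v$ of $\Pi$ with $q(u)=q(v)=0$ and $q(u,v)=1$, and set
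$$h_\Pi(x)=q(x,v)\,u-q(x,u)\,v .$$
This skew-adjoint operator is well defined up to sign. Its kernel is $\Pi^\perp$, and $\mathbb Cu$, $\mathbb Cv$ are its eigenspaces for the eigenvalues $1$ and $-1$. We say that an operator $h$ **annihilates** a polynomial $P$ on $H_{\mathbb C}$ if $dP_x(hx)=0$ for all $x$. The operators annihilating $P$ form a Lie algebra.

**Definition 3.1:** A **Hodge polynomial** is a homogeneous polynomial on $H$ with rational coefficients which is annihilated by $h_{\Pi_0}$.

For a subvariety $Z$ of dimension $k$, the polynomial $P_Z(\alpha)=\int_Z\alpha^k$ is a Hodge polynomial. Indeed, write $\alpha=a\Omega+b\bar\Omega+\beta$ with $\beta$ of type $(1,1)$. Only the terms of $\alpha^k$ having the same degree in $a$ and in $b$ contribute to the integral.

The group $\operatorname{Aut}(\mathbb C)$ acts on $H_{\mathbb C}=H\otimes\mathbb C$ through the second factor. Let $\mathcal S$ be the orbit of $\Pi_0$. It consists of non-degenerate planes. Consider the equivalence relation on $\mathcal S$ generated by the relation "$\Pi$ is not orthogonal to $\Pi'$". Planes in different classes are orthogonal, so there are finitely many classes. Let
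$$V_1,\dots,V_d\subset H_{\mathbb C}$$
be the linear spans of these classes, numbered so that $\Pi_0\subset V_1$. They are mutually orthogonal, and $\operatorname{Aut}(\mathbb C)$ permutes them transitively.

The sum of the $V_i$ is stable under $\operatorname{Aut}(\mathbb C)$, hence defined over $\mathbb Q$. A rational vector is orthogonal to this sum if and only if it is orthogonal to $\Pi_0$, that is, if and only if it lies in $N$. Therefore
$$V_1+\dots+V_d=T_{\mathbb C}.\tag{3.1}$$

For projective K3 surfaces, such a decomposition is part of Zarhin's description of the Hodge group [Z]. Our Hodge structures are not polarized by $q$, and we argue directly.

**Proposition 3.2:** Let $P$ be a Hodge polynomial. There are polynomials $\lambda_1,\dots,\lambda_d$ on $H_{\mathbb C}$ such that
$$dP_x(y)=\lambda_i(x)\,q(x,y)\qquad\text{for all }x\in H_{\mathbb C},\ y\in V_i .$$

**Proof. Step 1:** Since $P$ and $q$ are rational, $h_\Pi$ annihilates $P$ for every $\Pi\in\mathcal S$. In the basis $u,v$ of $\Pi$ this reads
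$$q(x,v)\,dP_x(u)=q(x,u)\,dP_x(v).$$
The linear forms $q(\cdot,u)$ and $q(\cdot,v)$ are coprime. Hence there is a polynomial $\lambda_\Pi$ such that
$$dP_x(y)=\lambda_\Pi(x)\,q(x,y)\qquad\text{for all }y\in\Pi.\tag{3.2}$$
It remains to prove that $\lambda_\Pi=\lambda_{\Pi'}$ when $\Pi$ and $\Pi'$ are not orthogonal.

**Step 2:** Put $h=h_\Pi$ and $h'=h_{\Pi'}$. The commutator $[h,h']$ annihilates $P$. Since $hh'x\in\Pi$ and $h'hx\in\Pi'$, formula (3.2) gives
$$0=\lambda_\Pi\, q(x,hh'x)-\lambda_{\Pi'}\,q(x,h'hx)=(\lambda_{\Pi'}-\lambda_\Pi)\,q(hx,h'x).$$
Suppose that $\lambda_\Pi\neq\lambda_{\Pi'}$. Then $q(hx,h'x)$ vanishes identically, so the self-adjoint operator $hh'+h'h$ is zero. Thus $h'$ maps the eigenspace $\mathbb Cu$ of $h$ into the eigenspace $\mathbb Cv$. As $q(h'u,u)=0$ and $q(v,u)=1$, we get $h'u=0$. In the same way $h'v=0$. Therefore $\Pi\subset\ker h'=\Pi'^\perp$. ∎

### 3.2 The elliptic case

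Assume that $M$ is elliptic. Then $T$ is non-degenerate of signature $(3,\dim T-3)$. So (3.1) is an orthogonal direct sum of non-degenerate subspaces, all of the same dimension $e\geqslant2$.

Each $V_i$ is stable under complex conjugation. This is clear for $V_1$. If $\bar V_i\neq V_i$, the real points $v+\bar v$ of $V_i\oplus\bar V_i$ have square $2\operatorname{Re}q(v)$, so they form a space of signature $(e,e)$. This space is orthogonal to the positive plane $\langle\operatorname{Re}\Omega,\operatorname{Im}\Omega\rangle$, which gives at least four positive directions in $T_{\mathbb R}$, a contradiction.

The space $T_{\mathbb R}\cap H^{1,1}$ is thus the orthogonal sum of the spaces $V_i\cap H^{1,1}(M,\mathbb R)$. It has exactly one positive direction. Hence **there is a unique index $s$ such that $V_s$ meets $\operatorname{Pos}_T$.**

Let $q_i$ be the composition of $q$ with the orthogonal projection $T_{\mathbb C}\to V_i$. The next theorem extends Fujiki's relations [Fu] to all Hodge classes on elliptic manifolds.

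**Theorem 3.3:** Let $M$ be elliptic and $P$ a Hodge polynomial of degree $k$. Then $P|_{T_{\mathbb C}}$ is a polynomial in $q_1,\dots,q_d$. In particular, it vanishes if $k$ is odd. If $k=2m$, there are conjugate algebraic numbers $c_1$ and $c_s$ such that
$$P(\operatorname{Re}\Omega)=c_1\,q(\operatorname{Re}\Omega)^m,\qquad P(\eta)=c_s\,q(\eta)^m\quad\text{for all }\eta\in V_s .$$
Consequently, if $P$ is positive on $\operatorname{Pos}_T$, then $k$ is even and $P(\operatorname{Re}\Omega)\neq0$.

**Proof:** For $y,z\in V_i$, the operator $x\mapsto q(x,z)y-q(x,y)z$ annihilates $P$, by Proposition 3.2. These operators span $\mathfrak{so}(V_i)$. Thus $P|_{T_{\mathbb C}}$ is invariant under $\prod_i SO(V_i)$. Since $\dim V_i\geqslant 2$, the ring of invariants is the polynomial ring $\mathbb C[q_1,\dots,q_d]$.

Let $k=2m$, and let $c_i$ be the coefficient of $q_i^m$. Then $P=c_iq^m$ on $V_i$. An automorphism of $\mathbb C$ taking $V_i$ to $V_j$ takes $q_i$ to $q_j$ and fixes $P$, so it takes $c_i$ to $c_j$. Hence $\{c_1,\dots,c_d\}$ is a single finite orbit of $\operatorname{Aut}(\mathbb C)$.

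If $P$ is positive on $\operatorname{Pos}_T$, then $k$ is even and $c_s\neq0$. Therefore $c_1\neq0$. ∎

**Definition 3.4:** An elliptic hyperkähler manifold is **of Salem type** if $s\neq1$.

**Remark 3.5:** Salem type requires $d\geqslant2$. If $d\geqslant 2$, then $\dim T=de$ is composite. Moreover, the operators which are scalar on each $V_i$ form a $d$-dimensional algebra stable under $\operatorname{Aut}(\mathbb C)$. Its rational points are Hodge endomorphisms of $T$, and they are not all scalar. So $d=1$ whenever $\dim T$ is prime or $T$ has only scalar Hodge endomorphisms. The name comes from the example in Subsection 5.2.

### 3.3 The parabolic case

**Proposition 3.6:** Let $M$ be parabolic, $P$ a Hodge polynomial, $\omega$ a Kähler class, and $\rho=\operatorname{Re}\Omega$. Put $\gamma=q(\rho)/2q(\omega,L)>0$. Then
$$P(\omega+t\rho)=P(\omega+\gamma t^2L)\qquad\text{for all }t\in\mathbb R.$$

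**Proof:** The kernel of $q|_T$ is $T\cap N=\mathbb QL$. The kernel of $q|_{V_i}$ is orthogonal to all of (3.1), so it is contained in $\mathbb CL$. The $V_i$ cannot all be non-degenerate, since $T$ is degenerate. Hence one of them contains $L$. As $L$ is rational, all of them do.

Taking $y=L$ in Proposition 3.2, we see that the $\lambda_i$ are all equal to one polynomial $\lambda$. Thus $dP_x(y)=\lambda(x)q(x,y)$ for all $y\in T_{\mathbb C}$. Now consider the path
$$x(r)=\omega+r\rho+\gamma(t^2-r^2)L.$$
Its velocity lies in $T_{\mathbb R}$, and $q(x(r))=q(\omega)+t^2q(\rho)$ is constant. Therefore $P$ is constant along the path. Compare $r=0$ with $r=t$. ∎

## 4 Subvarieties and contraction centers

In this section $M$ is elliptic.

### 4.1 Symplectic maps are immersions

The following lemma replaces the desingularization theorem of [V2], and it uses no metric. Its second step is the usual proof that a non-degenerate Poisson variety is smooth, as in [K].

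**Lemma 4.1:** Let $W$ be a normal complex space of pure dimension $2m$, and $\nu:W\to M$ a holomorphic map such that $\nu^*\Omega$ is non-degenerate on $W_{\rm reg}$. Then $W$ is smooth and $\nu$ is an immersion.

**Proof. Step 1:** The form $\nu^*\Omega$ defines a Poisson bracket on $W_{\rm reg}$. By normality it extends to $\mathcal O_W$. Fix $w\in W$, and let $x_1,\dots,x_{2n}$ be the pullbacks of local coordinates at $\nu(w)$. The matrix $\beta=(\{x_i,x_j\})$ is a holomorphic section of $\nu^*\Lambda^2TM$ near $w$. Contracting it with $\Omega$ gives a holomorphic endomorphism $p$ of $\nu^*TM$.

On $W_{\rm reg}$ the map $\nu$ is an immersion. There $p$ is, with the appropriate sign convention, the projection onto $d\nu(TW)$ along its $\Omega$-orthogonal complement. By continuity, $p^2=p$ and $\operatorname{tr}p=2m$ also at $w$. Therefore $\beta(w)$ has rank $2m$.

**Step 2:** The derivations $\{x_i,\cdot\}$ are holomorphic vector fields on $W$, and $d\nu$ maps their values at $w$ to the rows of $\beta(w)$. Choose $2m$ of them giving independent rows. Composing their flows, we obtain a map of germs $\phi:(\mathbb C^{2m},0)\to(W,w)$ such that $\nu\circ\phi$ is an immersion. Hence $\phi$ is a closed embedding. The germ $(W,w)$ is reduced and irreducible of dimension $2m$, so $\phi$ is an isomorphism. ∎

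### 4.2 Proofs of Theorems 1.2 and 1.4

**Proof of Theorem 1.2:** Let $Z\not\subset E$ have positive dimension. By (2.1), the Hodge polynomial $P_Z$ is positive on $\operatorname{Pos}_T$. By Theorem 3.3, $\dim Z=2m$ is even and
$$4^{-m}\binom{2m}{m}\int_Z\Omega^m\wedge\bar\Omega^m=P_Z(\operatorname{Re}\Omega)\neq0 .$$
In particular, every subvariety of odd dimension is contained in $E$.

The form $\nu^*\Omega^m$ is a non-zero form of top degree on the smooth locus of $Z^\nu$, so its zero set there is a divisor. By the Remmert–Stein theorem, the closure of this divisor in $Z^\nu$ is analytic. Each component of the closure maps onto a subvariety of $M$ of dimension $2m-1$, which must lie in $E$. Thus $\nu^*\Omega$ is non-degenerate on the smooth locus of $\nu^{-1}(M\setminus E)$, and Lemma 4.1 applies. ∎

Corollary 1.3 is the case $E=\emptyset$. The normalization is Kähler because it is immersed in $M$.

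**Proof of Theorem 1.4. Step 1:** Let $k=\dim W$. Choose resolutions $\tilde W\to W$ and $\tilde Z\to Z$ by compact Kähler manifolds, such that the first is an isomorphism over $W_{\rm reg}$ and $\pi$ induces a holomorphic surjection $p:\tilde Z\to\tilde W$.

Since $T\subset\pi^*H^2(M_1,\mathbb Q)$, there is a pullback map $r:T\to H^2(\tilde W,\mathbb Q)$, and $p^*\circ r$ is the pullback from $M$ to $\tilde Z$. The map $p^*$ is an injective morphism of Hodge structures, so $r$ is a morphism of Hodge structures. Hence $r(\Omega)$ is the class of a holomorphic 2-form $\Omega_W$ on $\tilde W$. The holomorphic forms $p^*\Omega_W$ and $\Omega|_{\tilde Z}$ are cohomologous, and therefore equal. If $k=0$, this finishes the proof.

**Step 2:** Let $k>0$. For $\alpha\in T$ put $P(\alpha)=\int_{\tilde W}r(\alpha)^k$. Composed with the orthogonal projection $H\to T$, this is a Hodge polynomial.

Let $\omega$ be a Kähler class on $M$, let $l=\dim Z-k$, and let $v>0$ be the integral of $\omega^l$ over a general fiber of $p$. For $\eta\in\operatorname{Pos}_T$, (2.2) gives
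$$v\,P(\eta)=\int_Z\eta^k\omega^l\geqslant c^k\int_Z(\pi^*\kappa)^k\omega^l=c^k\,v\int_{\pi(Z)}\kappa^k>0 .$$
By Theorem 3.3, $k=2m$ is even and $\Omega_W^m\neq0$. In particular $\operatorname{rk}(Z)=k$.

**Step 3:** Every subvariety of $M_1$ is the image of a subvariety of $M$, so it has even dimension by Step 2. A prime divisor of $W$ would map onto a subvariety of dimension $2m-1$. Hence $W$ has no divisors. As in the proof of Theorem 1.2, it follows that $\Omega_W^m$ has no zeros on $W_{\rm reg}$. Thus $W$ is a symplectic variety.

**Step 4:** The variety $W$ is Kähler, being finite over $M_1$. It has trivial canonical class and canonical singularities [Be]. By the decomposition theorem [BGL, Theorem A], a finite quasi-étale cover of such a variety is a product of a torus, of irreducible symplectic varieties, and of irreducible Calabi–Yau varieties of dimension at least 3.

Factors of the last kind have no reflexive forms of degree 1 or 2. They cannot occur, because $\Omega_W$ is non-degenerate. For the same reason $\Omega_W$ is non-zero on each irreducible symplectic factor $W_i$. So restriction gives a morphism of Hodge structures $T\to H^2(W_i,\mathbb Q)$ which does not kill $\Omega$. Its kernel has type $(1,1)$, hence lies in $T\cap N=0$. Its image contains the line $H^{2,0}(W_i)$ and has no non-zero rational class of type $(1,1)$. By Subsection 3.1, no proper rational subspace of $T$ contains $\Omega$ in its complexification. So the image is the transcendental part of $H^2(W_i,\mathbb Q)$. ∎

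### 4.3 Isotropic and coisotropic subvarieties

**Proof of Corollary 1.5:** By Theorem 1.4, $Z$ is isotropic if and only if $\pi(Z)$ is a point. In particular all curves are contracted. Any two points of a Moishezon variety are joined by a connected curve, so Moishezon subvarieties are contracted to points.

Conversely, let $Z$ be isotropic, with a Kähler resolution $\tilde Z$. The image of $H^2(M,\mathbb R)$ in $H^2(\tilde Z,\mathbb R)$ has type $(1,1)$, is defined over $\mathbb Q$, and contains a big class, namely the pullback of a Kähler class. Bigness is an open condition, so $\tilde Z$ carries a big line bundle and is Moishezon. This proves (1).

For (2), Theorem 1.4 shows that the kernel of $\Omega|_Z$ at a general point has the same dimension $l$ as the general fiber of $Z\to\pi(Z)$. By linear algebra, $l\leqslant\operatorname{codim}Z$, with equality exactly when $Z$ is coisotropic.

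The set $E_k$ is closed analytic, and it is the union of the components of fibers of $\pi$ which have dimension at least $k$. Hence each component of $E_k$ has $l\geqslant k$. So its codimension is at least $k$, and it is coisotropic if the codimension equals $k$. Conversely, a coisotropic subvariety of codimension $k$ has $l=k$. It lies in $E_k$, and by dimension it is a component. ∎

## 5 Trianalytic subvarieties

### 5.1 The Wirtinger inequality

We use Wirtinger's inequality in the same way as [V1] and [V3], applying it to metrics which tend to $g_\eta$.

**Proposition 5.1:** Let $M$ be elliptic, $Z\not\subset E$ a subvariety of dimension $2m$, and $\eta\in\operatorname{Pos}_T$. Normalize $\Omega$ so that $q(\operatorname{Re}\Omega)=q(\eta)$. Then $P_Z(\operatorname{Re}\Omega)\leqslant P_Z(\eta)$. If equality holds, $Z\setminus E$ is trianalytic for $g_\eta$.

**Proof:** Let $\omega$ be a Kähler class and $\omega_\varepsilon$ the Ricci-flat Kähler form in the class $\eta+\varepsilon\omega$. Let $t_\varepsilon>0$ be defined by $q(t_\varepsilon\operatorname{Re}\Omega)=q(\eta+\varepsilon\omega)$, so that $t_\varepsilon\to1$. The forms $\omega_\varepsilon$, $t_\varepsilon\operatorname{Re}\Omega$, $t_\varepsilon\operatorname{Im}\Omega$ are the Kähler forms of a hyperkähler structure $(I,J_\varepsilon,K_\varepsilon)$.

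On $Z_{\rm reg}$, the form $\omega_\varepsilon^{2m}$ is $(2m)!$ times the Riemannian volume form. By Wirtinger's inequality for $J_\varepsilon$, the form
$$\theta_\varepsilon=\omega_\varepsilon^{2m}-(t_\varepsilon\operatorname{Re}\Omega)^{2m}$$
is non-negative on $Z_{\rm reg}$. Its integral tends to $P_Z(\eta)-P_Z(\operatorname{Re}\Omega)$, which proves the inequality.

By Theorem 2.3, $\theta_\varepsilon$ converges locally uniformly on $Z_{\rm reg}\setminus E$ to the corresponding form $\theta_0$ for $g_\eta$. In the case of equality, $\theta_0=0$. The equality case of Wirtinger's inequality then shows that the tangent spaces of $Z_{\rm reg}\setminus E$ are stable under $J$, hence under all quaternions. By continuity the same holds for the properly immersed manifold $\nu^{-1}(M\setminus E)$ of Theorem 1.2. Its image is therefore analytic for every induced complex structure. ∎

**Proof of Theorem 1.6 (1) and (2):** Suppose that $s=1$, and take $\eta\in V_1\cap\operatorname{Pos}_T$. Both $\eta$ and $\operatorname{Re}\Omega$ lie in $V_1$, where $P_Z=c_1q^m$. So equality holds in Proposition 5.1 for every $Z\not\subset E$. If $d=1$, every $\eta\in\operatorname{Pos}_T$ lies in $V_1$. Together with Remark 3.5, this proves (1).

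In case (2), let $W$ be the normalization of $\pi(Z)$, of dimension $2m>n$. The Fujiki relation for primitive symplectic varieties [BL2] gives $P_Z=c\,q_W^m$ on $T$, where $q_W$ is a quadratic form and $c>0$. If $\alpha\in T_{\mathbb C}$ and $q(\alpha)=0$, then $\alpha^{n+1}=0$ in the cohomology of $M$ [Bog]. Hence $P_Z(\alpha)=0$ and $q_W(\alpha)=0$. The quadric $\{q=0\}\subset T_{\mathbb C}$ is reduced and irreducible, so $q_W$ is proportional to $q$ on $T$. Thus $P_Z$ is a multiple of $q^m$ on $T$, and equality holds in Proposition 5.1 for every $\eta$. ∎

### 5.2 A subvariety which is not trianalytic

**Proof of Theorem 1.6 (3):** McMullen [Mc] constructed K3 surfaces $S$ of Picard number zero with an automorphism $\phi$ whose characteristic polynomial on $H^2(S,\mathbb Z)$ is a Salem polynomial of degree 22. Let $\mu>1$ be its largest root. The eigenvalue $\delta$ of $\phi^*$ on $H^{2,0}(S)$ is a conjugate of $\mu$ of absolute value 1.

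Let $M=S^{[2]}$. It is elliptic, with $T=H^2(S,\mathbb Q)$. The map $\pi$ is the Hilbert–Chow morphism, and $E$ is its exceptional divisor. The $V_i$ are the eleven planes spanned by eigenvectors of $\phi^*$ with mutually inverse eigenvalues, and $V_s$ corresponds to $\mu^{\pm1}$. So $M$ is of Salem type.

Let $Z\subset M$ be the strict transform of the surface $\{x+\phi(x)\}\subset\operatorname{Sym}^2S$. For $\alpha\in T$ we have $P_Z(\alpha)=q(\alpha+\phi^*\alpha)$. Hence
$$c_1=2+\delta+\delta^{-1}<4<2+\mu+\mu^{-1}=c_s .$$

Every $\eta\in\operatorname{Pos}_T$ is a Kähler class on $S$. The square of the corresponding Ricci-flat metric on $S$ gives a closed positive current on $M$ in the class $\eta$. This current has bounded potentials and solves the Calabi–Yau equation. These properties characterize the limit in Theorem 2.3 ([BEGZ], [CT]), so $g_\eta$ is induced by the product metric on $S\times S$.

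If $Z\setminus E$ were trianalytic, the graph of $\phi$ would be trianalytic in $S\times S$. Then $\phi$ would be holomorphic for all induced complex structures. It would preserve each of their period lines, and hence act by a scalar on $\langle\eta,\operatorname{Re}\Omega,\operatorname{Im}\Omega\rangle$. This contradicts $\delta\notin\mathbb R$. ∎

In this example $\dim Z=n$ and the normalization of $\pi(Z)$ is $S$. So the bound on the dimension in Theorem 1.6 (2) cannot be lowered.

## 6 The parabolic case and closing remarks

### 6.1 Proof of Theorem 1.7

**Step 1:** Let $Z$ have dimension $k$, and put $j=\dim f(Z)$. By Proposition 3.6,
$$\int_Z(\omega+t\operatorname{Re}\Omega)^k=\int_Z(\omega+\gamma t^2L)^k .$$
The integral $\int_Z\Omega^m\bar\Omega^m\omega^{k-2m}$ is non-zero exactly when $\Omega^m$ does not vanish identically on $Z_{\rm reg}$. So the left side has degree $\operatorname{rk}(Z)$ in $t$. A positive multiple of $L$ is the pullback of an ample class on $B$, so the right side has degree $2j$. Therefore $\operatorname{rk}(Z)=2j$.

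**Step 2:** If $j=n$, then $\operatorname{rk}(Z)=2n$ and $Z=M$. A subvariety is isotropic exactly when $j=0$. The equivalence with being Moishezon is proved as in Corollary 1.5.

In particular, all components of fibers of $f$ are isotropic, so they have dimension exactly $n$. A subvariety $Z$ is coisotropic if and only if $2j=2k-2n$, that is, if and only if its general fiber over $f(Z)$ has dimension $n$. This means that $Z$ is a union of components of fibers.

**Step 3:** Since $f(Z)$ is projective, we can choose a resolution $\tilde Z$ and an algebraic reduction $\tilde Z\to V$ which is holomorphic and through which $f$ factors. Here $V$ is projective of dimension $a(Z)$. Let $V'\subset V$ be a component of a general complete intersection of dimension $j$. It dominates $f(Z)$.

Take a component of the preimage of $V'$ which dominates $V'$, and let $Z'$ be its image in $M$. Then $f(Z')=f(Z)$ and $\dim Z'\leqslant j+k-a(Z)$. By Step 1,
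$$2j=\operatorname{rk}(Z')\leqslant j+k-a(Z).$$
Hence $a(Z)\leqslant k-j$. ∎

**Corollary 6.1:** Let $M$ be parabolic and $Z$ a subvariety which meets a smooth fiber of $f$. For very general $b\in f(Z)$, each component of $Z\cap f^{-1}(b)$ is invariant under translation by an abelian subvariety of dimension at least $\dim f(Z)$.

**Proof:** Keep the notation $k$, $j$, and let $\kappa_0$ be the Kodaira dimension of such a component. The relative pluricanonical maps of $\tilde Z\to f(Z)$ take values in varieties projective over $f(Z)$, which are therefore projective. So $a(Z)\geqslant j+\kappa_0$, and Theorem 1.7 gives $\kappa_0\leqslant k-2j$. The component is a subvariety of dimension $k-j$ of an abelian variety. By Ueno's theorem [U, Theorem 10.9], its stabilizer has dimension $k-j-\kappa_0\geqslant j$. ∎

### 6.2 Closing remarks

Condition (C) is used only to quote Theorem 2.4. Theorem 1.4 and Corollary 1.5 hold whenever a contraction with the properties stated there exists. Theorems 1.2, 1.6 (1) and 1.7 need no assumption on $b_2(M)$.

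We have not listed the symplectic varieties $W$ which occur in Theorem 1.4 for a given deformation type. For generic $M$, this is the problem of classifying trianalytic subvarieties. We also do not know whether a subvariety which is not trianalytic can occur on an elliptic manifold without rational curves. By Theorem 1.6, such a manifold would have to be of Salem type.
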